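\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Degenerations, Brauer classes and\\ cohomological decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

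\begin{abstract}
The degeneration method rules out a Chow decomposition of the diagonal by exhibiting an unramified Brauer class on a special fiber. We show that such a class does not rule out an integral cohomological decomposition, already in dimension $3$. For every prime $p\geq5$, we construct a simply connected smooth complex projective threefold $X$ whose cycle class map $CH^*(X)\to H^*(X,\Z)$ is bijective, and whose reduction modulo $p$ carries a nonzero unramified quaternion class to which the method applies. These threefolds are desingularized quotients of fiber products of rational elliptic surfaces. For $p=5$ we give an explicit equation.
\end{abstract}

\section{Introduction}

Voisin proved in \cite{voisindouble} that decompositions of the diagonal specialize under nodal degenerations:

\begin{theo}\label{nodal}
Let $\mathcal X\to B$ be a flat projective family of complex varieties of dimension at least $2$ over a smooth curve. Suppose that $X_t$ is smooth for $t\neq0$ and that $X_0$ has only ordinary double points, and let $\widetilde X_0$ be a desingularization of $X_0$.

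(i) If the general fiber has a Chow decomposition of the diagonal, so does $\widetilde X_0$.

(ii) If the general fiber has a cohomological decomposition of the diagonal, and the even degree integral homology of $\widetilde X_0$ is algebraic, then $\widetilde X_0$ has a cohomological decomposition of the diagonal.
\end{theo}

A {\it Chow decomposition of the diagonal} of a smooth projective $n$-fold $X$ is an equality
\begin{equation}\label{decomp}
\Delta_X=X\times x+Z\quad\text{in }CH^n(X\times X),
\end{equation}
where $x$ is a point and $Z$ is supported on $D\times X$ for a proper closed subset $D\subset X$. A {\it cohomological decomposition} is such an equality in $H^{2n}(X\times X,\Z)$. Stably rational varieties have both. The second notion is the one that Hodge theory can exploit. For threefolds it is governed by torsion, integral Hodge classes and the Abel--Jacobi map \cite{voisinjag}, and its failure is used in \cite{voisinfano} to distinguish stable birational types.

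Part (i) of Theorem \ref{nodal} was extended to worse singularities and to mixed characteristic by Colliot-Th\'el\`ene and Pirutka \cite{ctp}. Schreieder \cite{schduke}, \cite{schjams} then replaced the condition on the singularities by a vanishing condition on an unramified class. For Brauer classes of order $2$, his hypothesis can be stated as follows.

\begin{Defi}\label{defi}
A Brauer degeneration of a smooth complex projective variety $X$ consists of:
\begin{enumerate}
\item a complete discrete valuation ring $R$, with algebraically closed residue field $k$ of characteristic different from $2$, and an isomorphism $\overline{{\rm Frac}\,R}\cong\C$;
\item a smooth quasi-projective $R$-scheme $\cU$ with geometrically integral fibers, such that $\cU_\C$ is an open subset of $X$;
\item a smooth projective compactification $X_0$ of $U_0=\cU_k$, and a nonzero class $\beta\in\Br(X_0)[2]$ whose value in $\Br(\kappa(x))$ is zero for every scheme-theoretic point $x\in X_0\setminus U_0$.
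\end{enumerate}
\end{Defi}

\begin{theo}\label{criterion} {\rm (cf. \cite{schduke}, \cite{schjams})}
A variety with a Brauer degeneration has no Chow decomposition of the diagonal.
\end{theo}

The model case is the degeneration of quartic double solids to the Artin--Mumford threefold, where the cohomological decomposition is excluded as well \cite{voisindouble}. The extensions just mentioned, however, concern only Chow decompositions. This leaves the following problem.

\begin{question}\label{question}
Does a Brauer degeneration of $X$ always exclude a cohomological decomposition of the diagonal of $X$?
\end{question}

There is some reason to expect that it does. The class $\beta$ comes from $H^2_{\text{\'et}}(X_0,\Z/2)$, and cycle classes with coefficients prime to the characteristic are compatible with specialization. Moreover, the two decompositions are equivalent for surfaces with $CH_0=\Z$ and for cubic threefolds and fourfolds \cite{voisincubic}. They are not equivalent in general, as Ottem \cite{ottem} recently showed, answering \cite[Question 3.27]{voisinsurvey}:

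\begin{theo}\label{theoottem}
There is a $10$-nodal quartic double solid whose desingularization has a cohomological decomposition of the diagonal and no Chow decomposition.
\end{theo}

His threefold has $H^3(X,\Z)=0$. The obstruction, of Koll\'ar--Totaro type \cite{totaro}, is a $2$-form on an inseparable double cover in characteristic $2$. It is thus a $2$-primary invariant in residue characteristic $2$, where the compatibility above is not available, and Theorem \ref{theoottem} does not decide Question \ref{question}.

We answer Question \ref{question} in the negative. For $\lambda\in\C$, put
\begin{equation}\label{defb}
b=\lambda(3\lambda-4),\qquad \delta=\lambda(\lambda-2)^2,\qquad f(m,s)=(m^2-sm+b)^2-4\delta sm .
\end{equation}
For $\lambda\notin\{0,\frac23,1,\frac43,2\}$ we construct a smooth projective model $X_\lambda$ of the hypersurface
\begin{equation}\label{hypersurface}
v^2=xy\,f\Big(m,\;x+\frac1x+y+\frac1y\Big).
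\end{equation}

\begin{theo}\label{main}
For every prime $p\geq5$, there is an algebraic number $\lambda$ such that the threefold $X=X_\lambda$ has the following properties.

(i) $X$ is simply connected, of Kodaira dimension $0$, and $H^*(X,\Z)$ is torsion free. The cycle class map $CH^*(X)\to H^*(X,\Z)$ is bijective. In particular, $X$ has a cohomological decomposition of the diagonal.

(ii) $X$ has a Brauer degeneration with residue field $\overline{\mathbb F}_p$, in which $\beta$ is the quaternion class $(xy,\,1-m/x)$.

For $p=5$, one can take for $\lambda$ the root in $1+5\Z_5$ of
\begin{equation}\label{quintic}
36\lambda^5-228\lambda^4+420\lambda^3-220\lambda^2-32\lambda-1=0 .
\end{equation}
\end{theo}

The special fiber $X_0$ has no cohomological decomposition, even with $\Z/2$-coefficients, since $\beta$ lifts to a class in $H^2_{\text{\'et}}(X_0,\Z/2)$ which is nonzero at the generic point. So the cohomological decomposition does not specialize under degenerations of this kind. By the result on surfaces quoted above, $3$ is the smallest dimension in which this can happen for a variety with $CH_0=\Z$.

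Let us state the limits of the result. Our degenerations are in mixed characteristic, although the residue characteristic is arbitrarily large, and our threefolds are not rationally connected. We do not know whether there are examples in equal characteristic (see Remark \ref{remaequal}) or rationally connected ones.

Section \ref{secprelim} collects the known results that we use. In Section \ref{seccoh} we construct $X_\lambda$ and show that its cohomology is torsion free and concentrated in even degrees. We also show that it is algebraic when $X_\lambda$ contains a certain rational curve. In Section \ref{secred} we produce the Brauer class for $\lambda\equiv1$, and then find values $\lambda\equiv 1$ for which the rational curve exists.

\section{Preliminaries on Brauer classes and line bundles}\label{secprelim}

If $H^*(X,\Z)$ is torsion free and generated by classes of cycles, then $X$ has a cohomological decomposition of the diagonal (cf. \cite{voisinjag}). Indeed, the K\"unneth formula writes $[\Delta_X]$ as a sum of products $[Z_i\times Z_i']$, and apart from $X\times x$ these do not dominate the first factor.

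Since Definition \ref{defi} is phrased in terms of an open subset, we include Schreieder's argument in this form.

\medskip
{\bf Proof of Theorem \ref{criterion}.} Suppose that (\ref{decomp}) holds. Then $CH_0(X)=\Z$, so by Hensel's lemma we may assume that $x$ comes from a section of $\cU$, with reduction $x_0$. After a finite extension of $R$, the restriction of (\ref{decomp}) to $\cU_\C\times\cU_\C$ holds over ${\rm Frac}\,R$. The closure of $D\cap\cU_\C$ in $\cU$ does not contain $U_0$, for dimension reasons.

We apply the specialization map \cite[20.3]{fulton} and restrict to the generic point of the first factor. With $L=k(X_0)$, the localization sequence gives
$$\eta=x_0+z\quad\text{in }CH_0((X_0)_L),$$
where $\eta$ is the generic point and $z$ is supported on $(X_0\setminus U_0)_L$. Evaluation of $\beta$ defines a homomorphism $CH_0((X_0)_L)\to\Br(L)$ (see \cite{cts}). It kills $x_0$ because $k$ is algebraically closed, and it kills $z$ by hypothesis. It sends $\eta$ to the image of $\beta$ under the injection $\Br(X_0)\to\Br(L)$. This is a contradiction.
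\cqfd

To control Brauer groups of quotients we use a theorem of Bogomolov and Prokhorov \cite{bp} (see also \cite{shinder}).

\begin{theo}\label{theobp}
Let a group $G$ of prime order act faithfully on a smooth complex projective rational surface $S$. If $G$ fixes pointwise no curve of positive genus, then $H^1(G,\Pic S)=0$.
\end{theo}

The last result, from \cite[Proposition 1.5]{delignek3}, is needed only in Section \ref{secparam}.

\begin{theo}\label{theodeligne}
Let $\Sigma$ be a formal deformation of a $K3$ surface $\Sigma_0$ over a complete noetherian local ring $A$ with algebraically closed residue field $k$, and let $L_0\in\Pic\Sigma_0$. There is an element $\psi\in A$ with the following property. Given a local homomorphism $A\to A'$ to a complete noetherian local ring with residue field $k$, the bundle $L_0$ extends to $\Sigma_{A'}$ if and only if $\psi$ maps to $0$. The extension is then unique up to isomorphism.
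\end{theo}

\section{On the cohomology of the threefolds $X_\lambda$}\label{seccoh}

Fiber products of rational elliptic surfaces were studied by Schoen \cite{schoen}. Our threefolds are quotients of such products by an involution with isolated fixed points.

Fix $\lambda\notin\{0,\frac23,1,\frac43,2\}$. With the notation (\ref{defb}), the numbers
$$b,\qquad \delta,\qquad e:=b+\delta=\lambda^2(\lambda-1),\qquad b^3-16e=\lambda^2(3\lambda-2)^3(\lambda-2)$$
are nonzero. Let $\cY$ and $\cE$ be the minimal resolutions of the following double covers of $\PP^1\times\PP^1$, branched along curves of bidegree $(4,2)$:
\begin{equation}\label{surfaces}
\cY:\ w^2=f(m,s),\qquad\qquad \cE:\ u^2=s^2z^2-4(z^2+1)^2 .
\end{equation}
They are relatively minimal rational elliptic surfaces over the $s$-line. They have sections, denoted by $O$, given by $(m,w)=(0,b)$ and $(z,u)=(0,2i)$. We write $F$ for the class of a fiber, and $Y$, $E$ for the generic fibers over $K=\C(s)$. Consider the involutions
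$$\sigma(m,w)=(m,-w),\qquad \tau(z,u)=(-z,-u).$$
The formulas
\begin{equation}\label{param}
s=x+\frac1x+y+\frac1y=\frac{(1+z^2)(x+y)}{z^2},\qquad u=\frac{(1+z^2)(x-y)}{z}
\end{equation}
identify $\cE$ birationally with the surface $z^2=xy$, and $\tau$ with the covering involution over the $(x,y)$-plane.

\begin{lemm}\label{fibers}
(a) The singular fibers of $\cY$ are of type $I_2$ over $0$, $I_6$ over $\infty$, and $I_1$ over $\pm4$ and over the two roots of $es^2=b^3$. The involution $\sigma$ exchanges the two components over $0$. Over $\infty$ it preserves two components $N_0$, $N_\infty$, lying over $m=0$, $m=\infty$. It has exactly four fixed points in this fiber, two on each of $N_0$, $N_\infty$, and none of them is a node. The only curve fixed pointwise by $\sigma$ is rational.

(b) The singular fibers of $\cE$ are of type $I_4$ over $0,\infty$ and $I_2$ over $\pm4$. The involution $\tau$ is a translation of $E$. Its fixed points are the four nodes of the fiber over $\infty$. It preserves every component over $\infty$ and no component over $0$.

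(c) $Y$ and $E$ are not isogenous over $\overline K$, and the Galois module $Y[2]$ is irreducible.
\end{lemm}

{\bf Proof.} (a) The discriminant of $f$ with respect to $m$ is
\begin{equation}\label{disc}
256\,\delta^2s^2(s^2-16)(es^2-b^3).
\end{equation}
Its four simple roots give fibers of type $I_1$. Over $s=0$ the fiber is $w=\pm(m^2+b)$, and the double cover is smooth along it because $b\delta\neq0$.

Put $t=1/s$ and $\mu=1/m$. The fiber of the double cover over $t=0$ has two components, exchanged by $\sigma$ and meeting over $m=0$ and $m=\infty$. Near these two points the branch curve is given by
$$(t(m^2+b)-m)^2=4\delta tm,\qquad (t(1+b\mu^2)-\mu)^2=4\delta t\mu^3 .$$
The first point is a node, as $\delta e\neq0$, and the second is a tacnode. Neither has a branch tangent to the fiber. Resolving the resulting $A_1$ and $A_3$ singularities gives a cycle of six curves, on which $\sigma$ acts as a reflection. It preserves the exceptional curve $N_0$ of the first singularity and the middle curve $N_\infty$ of the second, and exchanges the two nodes of the fiber on each of them.

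Finally, $f=(sm-m^2-b-2\delta)^2-4\delta(m^2+e)$, so the branch curve is birational to a smooth conic.

(b) The branch curve is the union of the graphs $s=\pm2(z+1/z)$. Both ramify over $s=\pm4$, and they meet transversally at $(z,s)=(\pm i,0)$, $(0,\infty)$, $(\infty,\infty)$. This gives the fiber types. Over $s\neq\infty$ the involution $\tau$ has no fixed point, so it is a translation. Over $0$ it exchanges the curves $u=\pm2i(z^2+1)$, and also the two exceptional curves. Over $\infty$ it acts nontrivially on each of the curves $u/s=\pm z$ and on each exceptional curve.

(c) At a root of $es^2=b^3$, the curve $Y$ has multiplicative reduction and $E$ has good reduction. So they are not isogenous. The nonzero points of $Y[2]$ correspond to the roots of the cubic resolvent of $f$, which is
$$(\theta-2b)^2(\theta+2b)-s^2(\theta-2b-4\delta)^2 .$$
As a polynomial in $s$ it has coprime coefficients, since $\delta e\neq0$. As $\theta+2b$ is not a square, it is irreducible in $\C[\theta,s]$, hence in $K[\theta]$.
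\cqfd

Let $V=\cY\times_{\PP^1}\cE$ and $\iota=(\sigma,\tau)$. The singular points of $V$ are the pairs of nodes of fibers. They are ordinary double points, with local equation $a_1a_2=b_1b_2$. By Lemma \ref{fibers}, the fixed locus $\Phi$ of $\iota$ consists of $16$ smooth points of $V$. Eight of them lie over $m=0$ and eight over $m=\infty$; we call these subsets $\Phi_0$ and $\Phi_\infty$.

Let $V_1$ be the blow-up of $V$ at its double points, and $V_2$ the blow-up of $V_1$ along $\Phi$, with exceptional planes $P_i$, $i\in\Phi$. The fixed locus of $\iota$ on $V_2$ is $\bigcup P_i$. Hence
$$X_\lambda:=V_2/\iota$$
is smooth and projective. The quotient map $\pi:V_2\to X_\lambda$ is a double cover branched along the planes $\Pi_i=\pi(P_i)$. Setting $v=wz$ shows that $X_\lambda$ is birational to (\ref{hypersurface}).

\begin{theo}\label{theocoh}
The threefold $X=X_\lambda$ is simply connected, of Kodaira dimension $0$, and satisfies $CH_0(X)=\Z$, $b_3(X)=0$ and $\Br(X)=0$. Consequently $H^*(X,\Z)$ is torsion free and concentrated in even degrees, and $H^2(X,\Z)=\Pic X$.
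\end{theo}

{\bf Proof.} The canonical classes of $\cY$ and $\cE$ are $-F$, so that of $V$ is trivial. Thus $\pi^*K_X$ is the sum of the exceptional divisors of $V_2\to V$, and $X$ has Kodaira dimension $0$.

The rational surfaces $\cY\times_{\PP^1}O$ and $O\times_{\PP^1}\cE$ lie in the smooth locus of $V$. We regard them as copies of $\cY$ and $\cE$ in $V_1$. Since $V_1\to\PP^1$ has a section, $\pi_1(V_1)$ is generated by the fundamental group of a smooth fiber. The two factors of this fiber lie in $\cY$ and $\cE$. Hence $V_1$ and $V_2$ are simply connected, and so is $X$ because $\iota$ has fixed points.

The automorphism $(1,\tau)$ induces an involution $\tau'$ of $X$ with rational quotient, so the class of $q+\tau'(q)$ in $CH_0(X)_\Q$ does not depend on $q\in X$. On the other hand, $q-\tau'(q)$ is torsion for $q$ in a dense open set, since $\tau$ is a translation of finite order on elliptic curves. Therefore $CH_0(X)_\Q=\Q$, and $CH_0(X)=\Z$ by Roitman's theorem \cite{roitman}.

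Let $T=\PP^1\setminus\{0,\pm4,\infty\}$. The complement of $X_T$ in $X$ is a union of surfaces dominated by rational surfaces, so their desingularizations have $b_1=0$. By \cite[8.2.8]{delignehodge}, $H^3(X,\Q)$ injects into $W_3H^3(X_T,\Q)$. The involution $(1,\tau)$ acts trivially on the Leray spectral sequence of the smooth elliptic fibration $V_T\to\cY_T$, hence on $H^*(V_T,\Q)$. It follows that
$$H^3(X_T,\Q)=H^3(V_T,\Q)^{\langle\sigma\rangle\times\langle\tau\rangle}=H^3\big(\PP^1\times(\cE_T/\tau),\Q\big).$$
The weight $3$ part of the last group is a quotient of $H^3(\PP^1\times S,\Q)=0$, where $S$ is a smooth compactification of the rational surface $\cE_T/\tau$. Thus $b_3(X)=0$.

Now let $\alpha\in\Br(X)$, and let $\alpha'\in\Br(V_2)=\Br(V_1)$ be its pull-back. We show that $\alpha'=0$ by restricting it to $A=Y\times E$, whose Brauer group is described as in \cite{sz}. Since $Y$ and $E$ are not isogenous, the Kummer sequence and the K\"unneth formula give
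$$\Br(A_{\overline K})=H^1(Y_{\overline K},\widehat\Z)\otimes H^1(E_{\overline K},\Q/\Z),$$
and $\iota$ acts on this group by $-1$. The image of $\alpha'$ is invariant under $\iota$ and under the Galois group, so it lies in ${\rm Hom}_{\rm Gal}(Y[2],E[2])$. This group is zero, because $Y[2]$ is irreducible while $E[2]$ contains the rational point defined by $\tau$. As $\Br(K)=0$, the class $\alpha'_{|A}$ is then determined by an element of
$$H^1(K,\Pic A_{\overline K})=H^1(K,\Pic Y_{\overline K})\oplus H^1(K,\Pic E_{\overline K}),$$
hence by its restrictions to $Y\times O$ and $O\times E$. These come from $\Br(\cY)=\Br(\cE)=0$. So $\alpha'=0$.

Let $V^0\subset V$ be the complement of $\Phi$ and of the double points. It is an \'etale double cover of an open set $X^0\subset X$. Its invertible functions are constant, and its Picard group is the group $\Cl(V)$ of Weil divisor classes. Since $H^2(\langle\iota\rangle,\C^*)=0$, the Hochschild--Serre spectral sequence embeds the kernel of $\Br(X^0)\to\Br(V^0)$ into $H^1(\langle\iota\rangle,\Cl(V))$. This is the method used by Beauville \cite{beauville} for Enriques surfaces. The vanishing of $\alpha$ now follows from the next lemma, proved below.

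\begin{lemm}\label{lemH1}
$H^1(\langle\iota\rangle,\Cl(V))=0$.
\end{lemm}

The vanishing of $\Br(X)$ implies that $H^2(X,\Z)$ is generated by divisors and that $H^3(X,\Z)$ is torsion free. The remaining assertions follow from $\pi_1(X)=1$, $b_3(X)=0$ and Poincar\'e duality.
\cqfd

{\bf Proof of Lemma \ref{lemH1}.} For a finite set $I$, put $Q(I)=\Z^I/\Z(1,\ldots,1)$. For $s\in\PP^1$, let $I(s)$ and $J(s)$ be the sets of components of the fibers $\cY_s$ and $\cE_s$, and let $Q_s=Q(I(s))\otimes Q(J(s))$. Put
$$\Lambda=(\Pic\cY\oplus\Pic\cE)/\Z(F,-F).$$
Pull-back by the two projections gives an exact sequence of $\langle\iota\rangle$-modules
\begin{equation}\label{exact}
0\longrightarrow\Lambda\longrightarrow\Cl(V)\longrightarrow Q_0\oplus Q_\infty\longrightarrow0 .
\end{equation}
Indeed, by Lemma \ref{fibers}(c), both $\Lambda$ and $\Cl(V)$ surject onto $\Pic A=\Pic Y\oplus\Pic E$. Modulo $\Z F$, the two kernels are
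$$\bigoplus_s\big(Q(I(s))\oplus Q(J(s))\big)\qquad\text{and}\qquad\bigoplus_sQ(I(s)\times J(s)).$$
The first injects into the second with cokernel $\bigoplus_sQ_s$, and $Q_s=0$ for $s\neq0,\infty$.

Both $I(\infty)$ and $J(\infty)$ have a fixed element. So $Q_\infty$ is a permutation module and $H^1(Q_\infty)=0$. The module $Q(I(0))$ is the sign module $\Z^-$, and $\tau$ acts freely on $J(0)$. So $Q_0$ is the quotient of a free $\Z[\iota]$-module by $\Z^-$, and $H^1(Q_0)=H^2(\Z^-)=0$. By (\ref{exact}), $H^1(\Lambda)$ surjects onto $H^1(\Cl(V))$.

Theorem \ref{theobp} applies to $\sigma$ and to $\tau$. Hence $H^1(\Lambda)$ injects into $H^2(\Z(F,-F))=\Z/2$. Choose divisors $\Theta$, $\Theta'$ with
$$\cY_0=\Theta+\sigma\Theta,\qquad \cE_0=\Theta'+\tau\Theta'.$$
Then $(1+\iota)(\Theta,-\Theta')=(F,-F)$, so $(\Theta,-\Theta')$ generates $H^1(\Lambda)$. Its image in $\Cl(V)$ is
$$\Theta\times\tau\Theta'-\sigma\Theta\times\Theta'=(1-\iota)(\Theta\times\tau\Theta'),$$
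which is a coboundary.
\cqfd

\subsection{Application: Algebraicity of the classes of degree $4$}

Intersection numbers of curves with the planes $\Pi_i$ may be subject to parity constraints. Constraints of this kind make the integral Hodge conjecture fail on the pencils of Enriques surfaces of Ottem and Suzuki \cite{os}. In our case a single curve suffices to exclude them. Consider the following condition on a pair $(a,c)$ with $c\neq0$.

\medskip
(*) {\it There is a morphism $\varphi:\PP^1\to\cE$ such that}
$$s(\varphi(\rho))=\rho^2+a+\frac{c^2}{\rho^2},\qquad \varphi(-\rho)=\tau(\varphi(\rho)).$$

\begin{theo}\label{theohodge}
Suppose that there is a pair $(a,c)$ satisfying (*) and
\begin{equation}\label{ac}
a^2=4\delta,\qquad c^2-ac=b .
\end{equation}
Then the cycle class map $CH^*(X_\lambda)\to H^*(X_\lambda,\Z)$ is bijective.
\end{theo}

{\bf Proof.} Write $X=X_\lambda$. By Theorem \ref{theocoh}, only $CH^2(X)$ has to be considered. Since $CH_0(X)=\Z$, the Abel--Jacobi map identifies $CH^2(X)_{hom}$ with the intermediate Jacobian (\cite{bs}, \cite{murre}), which is zero. It remains to show that curves generate $H^4(X,\Z)={\rm Hom}(\Pic X,\Z)$.

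Let $\ell$ be a prime, and let $D\in\Pic X$ have degree divisible by $\ell$ on every curve. We must show that $D\in\ell\Pic X$. We use the following lemma, whose proof is given afterwards.

\begin{lemm}\label{lemdiv}
A class in $\Pic V_2$ whose degree on every curve is divisible by $\ell$ is divisible by $\ell$.
\end{lemm}

Thus $\pi^*D=\ell M$ for some $M\in\Pic V_2$. If $\ell$ is odd, we conclude from $2D=\ell\,\pi_*M$.

Let $\ell=2$. As $\Pic V_2$ is torsion free, $M$ is $\iota$-invariant, and we choose a linearization. Let $\Psi\subset\Phi$ be the set of $i$ such that $\iota$ acts by $-1$ on $M_{|P_i}$. Then $M-\sum_{i\in\Psi}P_i$ descends to a class $M'\in\Pic X$. Since $\pi^*\Pi_i=2P_i$ and $\Pic X$ is torsion free,
$$D=2M'+\sum_{i\in\Psi}\Pi_i .$$
The branch divisor $\sum_{i\in\Phi}\Pi_i$ is divisible by $2$. So it is enough to show that $\Psi$ is empty or equal to $\Phi$.

Let $h:\PP^1\to V$ be a nonconstant morphism with $h(-\rho)=\iota(h(\rho))$. It lifts to $\tilde h:\PP^1\to V_2$ and induces $\bar h:\PP^1/\pm1\to X$, with $\deg\bar h^*\Pi_i=\deg\tilde h^*P_i$. The divisor $\tilde h^*P_i$ is invariant under $\rho\mapsto-\rho$. If $h(0)=i$, its multiplicity at $0$ is odd, because $V$ has $\iota$-anti-invariant local coordinates at $i$. The same holds at $\infty$. As $\deg\bar h^*D$ is even, we obtain
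\begin{equation}\label{link}
h(0)\in\Psi\iff h(\infty)\in\Psi .
\end{equation}

We first apply (\ref{link}) to two kinds of curves in the fiber of $V$ over $\infty$. The first are the products of a fixed point of $\sigma$ with a component of $\cE_\infty$. The second are the products of $N_0$ or $N_\infty$ with a node of $\cE_\infty$. They show that each of $\Phi_0$, $\Phi_\infty$ is either contained in $\Psi$ or disjoint from it.

To connect $\Phi_0$ with $\Phi_\infty$, substitute $s=m+a+c^2/m$ in $f$. By (\ref{ac}), we have $m^2-sm+b=-a(m+c)$, and hence
$$f\Big(m,\,m+a+\frac{c^2}{m}\Big)=a^2(m+c)^2-a^2(m^2+am+c^2)=a^2(2c-a)\,m .$$
Therefore $m=\rho^2$, $w=a\sqrt{2c-a}\;\rho$ defines a morphism $\PP^1\to\cY$. Together with $\varphi$, it gives an equivariant morphism $h:\PP^1\to V$. Since $h(0)\in\Phi_0$ and $h(\infty)\in\Phi_\infty$, we conclude by (\ref{link}).
\cqfd

{\bf Proof of Lemma \ref{lemdiv}.} Intersecting with lines in the planes $P_i$, we reduce to a class $D\in\Pic V_1$. Since $\Pic A=\Pic Y\oplus\Pic E$, we can write
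$$D=pr_1^*D_1+pr_2^*D_2+\sum n(\Theta,\Theta')\,\widetilde{\Theta\times\Theta'}+D_3 .$$
Here $\Theta$ and $\Theta'$ run over components of fibers of $\cY$ and $\cE$ above a common point, the tilde denotes the proper transform, and $D_3$ is a combination of the exceptional quadrics.

At a double point $a_1a_2=b_1b_2$, the proper transform of the branch $a_i=b_j=0$ meets the exceptional quadric along a line. The lines with indices $(1,1)$, $(2,2)$ belong to one ruling, and those with indices $(1,2)$, $(2,1)$ to the other. Intersecting $D$ with the difference of the two rulings, we get
$$n(\Theta_1,\Theta_1')+n(\Theta_2,\Theta_2')\equiv n(\Theta_1,\Theta_2')+n(\Theta_2,\Theta_1')\pmod\ell$$
whenever $\Theta_1$ meets $\Theta_2$ and $\Theta_1'$ meets $\Theta_2'$. Fibers are connected, so in each fiber $n(\Theta,\Theta')\equiv n'(\Theta)+n''(\Theta')$ for some functions $n'$, $n''$. After changing $D_1,D_2,D_3$, we may thus assume that $n\equiv0$. Intersecting with one ruling of each quadric then gives $D_3\equiv0$.

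We now have $D\equiv pr_1^*D_1+pr_2^*D_2$ modulo $\ell$. Since $pr_1^*F=pr_2^*F$, we may assume that $D_2\cdot O=0$. The restriction of $D$ to $\cY\subset V_1$ is then $D_1$ modulo $\ell$. As $\Pic\cY$ is unimodular, $D_1\equiv0$. Restricting to $\cE\subset V_1$ gives $D_2\equiv0$ in the same way.
\cqfd

\section{Reduction modulo $p$ and decomposition of the diagonal}\label{secred}

\subsection{The Brauer class of the special fiber}

For $\lambda=1$ we have $b=-1$, $\delta=1$, $e=0$, and
\begin{equation}\label{fone}
f=m^2(W^2-4),\qquad\text{where }W=s-m-\frac1m .
\end{equation}
The curves $Y$ and $E$ then become isogenous, and the graph of the isogeny is the source of the Brauer class.

\begin{theo}\label{theobrauer}
Let $R$ be as in Definition \ref{defi}, and let $\lambda\in R$ be different from $1$ and congruent to $1$ modulo the maximal ideal. Then $X_\lambda$ has a Brauer degeneration over $R$, with $\beta=(xy,\,1-m/x)$.
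\end{theo}

{\bf Proof.} The assumptions imply $\lambda\notin\{0,\frac23,1,\frac43,2\}$. Let
$$\mathcal T=\Spec R\Big[s,\frac1{s(s^2-16)(es^2-b^3)}\Big].$$
By (\ref{disc}), the equations (\ref{surfaces}) define smooth projective curves of genus $1$ over $\mathcal T$. The involution $\iota$ acts freely on their fiber product. The quotient $\cU$ is smooth and projective over $\mathcal T$, and $\cU_\C$ is open in $X_\lambda$.

The special fiber $U_0$ is proper over $\mathcal T_k=\mathbb A^1_k\setminus\{0,\pm4\}$. By resolution of singularities for threefolds \cite{cp}, it has a smooth projective compactification $X_0$. Put $g=xy$. By (\ref{fone}), the function field of $X_0$ is
$$L=k(x,y,m)\Big(\sqrt{g(W^2-4)}\Big).$$
We need two lemmas on the class $\beta=(g,1-m/x)\in\Br(L)[2]$.

\begin{lemm}\label{lemval}
Let $\nu$ be a discrete valuation of $L$, trivial on $k$, with completion $L_\nu$. Then either $\beta$ vanishes in $\Br(L_\nu)$, or $\nu(s)=\nu(s^2-16)=0$ and $\beta$ is unramified at $\nu$.
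\end{lemm}

\begin{lemm}\label{lemnonzero}
The class $\beta$ is nonzero.
\end{lemm}

Granting them, $\beta$ is a nonzero element of $\Br(X_0)[2]$ by purity. Let $q$ be a point of $X_0\setminus U_0$, and let $\nu$ be the order valuation of the regular local ring $\cO_{X_0,q}$. Its center $q$ is not in $U_0$, which is proper over $\mathcal T_k$. So we cannot have $\nu(s)=\nu(s^2-16)=0$. By Lemma \ref{lemval}, $\beta$ vanishes over $L_\nu$, hence over the residue field of $\nu$. That field is purely transcendental over $\kappa(q)$, so the value of $\beta$ at $q$ is zero.
\cqfd

{\bf Proof of Lemma \ref{lemval}.} We first give other expressions for $\beta$. The symbol $(g,\cdot)$ vanishes on norms from $L(\sqrt g)=L(\sqrt{W^2-4})$. As constants are squares, the following elements are norms:
$$g,\qquad 1+g,\qquad y(x+y)=y^2+g,\qquad 4(y^2-Wy+1)=(2y-W)^2-(W^2-4).$$
Since $s=(1+g)(x+y)/g$, we get $(g,s)=(g,y)=(g,x)$. Put
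$$\gamma=(g,ms)=(g,mx)=(g,my).$$
The identity $(m+1/m)-(x+1/x)=(y+1/y)-W$ reads
$$\frac{(1-m/x)(1-mx)}{m}=\frac{y^2-Wy+1}{y}.$$
Hence $\beta=(g,1-mx)+\gamma$. Using $(g,1-h^{-1})=(g,1-h)+(g,h)$, we obtain
\begin{equation}\label{four}
\beta=\Big(g,1-\frac mx\Big)=\Big(g,1-\frac1{mx}\Big)=(g,1-mx)+\gamma=\Big(g,1-\frac xm\Big)+\gamma .
\end{equation}

If $g$ is a square in $L_\nu$, there is nothing to prove. We assume from now on that it is not. Then $W^2-4$ is not a square in $L_\nu$ either, so $\nu(W)\geq0$.

Suppose that $\nu(s)<0$. Then $\nu(m)\neq0$, and $s/m$ or $sm$ is congruent to $1$. Thus $ms$ is a square in $L_\nu$ and $\gamma$ vanishes there. As $\nu(m)\neq0$, one of $m/x$, $1/(mx)$, $mx$, $x/m$ has positive valuation. By (\ref{four}), $\beta$ vanishes in $\Br(L_\nu)$.

Suppose that $\nu(s)\geq0$. Then $m$ is a unit. We have
\begin{equation}\label{square}
\Big(\frac{(1+g)(x-y)}{g}\Big)^2=s^2-\frac{4(1+g)^2}{g}=s^2-16-\frac{4(1-g)^2}{g}.
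\end{equation}
If $\nu(g)\neq0$, the term $4(1+g)^2/g$ dominates, and $g$ is a square in $L_\nu$. So $g$ is a unit. Its residue is not a square, hence is not in $k$, and $1\pm g$ are units. If $\nu(s)>0$ or $\nu(s^2-16)>0$, then (\ref{square}) again makes $g$ a square. Therefore $\nu(s)=\nu(s^2-16)=0$.

Now $x+y=sg/(1+g)$ and $xy=g$ are units, so $x$ and $y$ are units and $\gamma$ is unramified. By (\ref{four}), $\beta$ is unramified as soon as $1-m/x$ or $1-mx$ is a unit. If neither is, then $m\equiv x\equiv\pm1$, and $W^2-4\equiv(y-1/y)^2$. This residue is nonzero, since $y\equiv\pm g$ has residue outside $k$. Then $W^2-4$ is a square in $L_\nu$, a contradiction.
\cqfd

{\bf Proof of Lemma \ref{lemnonzero}.} We work over an algebraic closure of $k(s)$, and denote again by $Y$ and $E$ the two curves (\ref{surfaces}), now with $\lambda=1$. On $Y$, put $n=(W+w/m)/2$. Then $n+1/n=W$, so $Y$ is birational to the curve
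$$m+\frac1m+n+\frac1n=s .$$
By (\ref{param}), setting $(m,n)=(x,y)$ defines a morphism $\phi:E\to Y$ of degree $2$, which is the quotient by $\tau$. Let $\Gamma\subset Y\times E$ be its graph. Then $\iota\Gamma$ is the graph of $\sigma\circ\phi$. Modulo fibers of the two projections, the divisor of $1-m/x$ is $\Gamma+\iota\Gamma$.

Suppose that $\beta=0$. The double cover $Y\times E\to(Y\times E)/\iota$ is given by $z=\sqrt g$, so $1-m/x=h\cdot\iota^*h$ for some rational function $h$ on $Y\times E$. Modulo fibers, the divisor ${\rm div}(h)-\Gamma$ is killed by $1+\iota$, and is thus of the form $Z-\iota Z$.

We let divisors act as correspondences $\Pic^0E\to\Pic^0Y$. Principal divisors and fibers act by $0$. Moreover $(\iota Z)_*=-Z_*$, because $\sigma$ acts by $-1$ and $\tau$ acts trivially. Hence $\phi_*=-2Z_*$. This is impossible for an isogeny of degree $2$.
\cqfd

\begin{rema}\label{remaequal}
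{\rm Theorem \ref{theobrauer} also applies to $R=\overline\Q[[t]]$ and $\lambda=1+t$. So for transcendental $\lambda$, the threefold $X_\lambda$ has a Brauer degeneration in characteristic $0$ and satisfies Theorem \ref{theocoh}. For such $\lambda$ we do not know whether $H^4(X_\lambda,\Z)$ is generated by curves.}
\end{rema}

\subsection{Choice of the parameter}\label{secparam}

In view of Theorems \ref{theocoh}, \ref{theohodge} and \ref{theobrauer}, Theorem \ref{main} follows from the next statement.

\begin{theo}\label{theoparam}
Let $p\geq5$ be a prime and $R_0$ the ring of Witt vectors of $k=\overline{\mathbb F}_p$. There are a finite extension $R$ of the discrete valuation ring $R_0$ and an algebraic number $\lambda\in R$, different from $1$ and congruent to $1$, for which some pair $(a,c)$ satisfies (*) and (\ref{ac}). For $p=5$, the root of (\ref{quintic}) in $1+5\Z_5$ is such a number.
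\end{theo}

{\bf Proof.} We begin with the explicit example. The polynomial (\ref{quintic}) equals $12\delta(b-1)-(2b+1)^2$. At $\lambda=1$ it takes the value $-25$ and its derivative is $56$. So it has a unique root in $1+5\Z_5$, and this root is not $1$. As $b\equiv-1$ modulo $5$, we can choose $c\neq0$ with $3c^2=b-1$. Put $a=-2c-1/c$. Then $c^2-ac=b$, and
$$a^2=\frac{(2b+1)^2}{3(b-1)}=4\delta .$$
In the coordinates (\ref{param}), the morphism required in (*) is
$$x=\rho^2-c,\qquad y=-\frac{c(\rho^2-c)}{\rho^2},\qquad z=\sqrt{-c}\;\frac{\rho^2-c}{\rho}.$$
Indeed, $z^2=xy$, $x+y=\rho^2-2c+c^2/\rho^2$ and $1/x+1/y=-1/c$.

For general $p$, we parameterize solutions of (\ref{ac}) by a variable $r$. Put
\begin{equation}\label{rparam}
\xi=\frac{r+r^{-1}}2,\qquad \lambda=\xi^2,\qquad a=2\xi(\lambda-2),\qquad c=\frac{\xi(r^2-3)}2 .
\end{equation}
Then $a^2=4\delta$ and $2c-a=\lambda(r-r^{-1})$. Thus $(2c-a)^2=4e$, and (\ref{ac}) holds. For $r=1$ we have $\lambda=1$ and $(a,c)=(-2,-1)$, and (*) is satisfied by
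\begin{equation}\label{start}
x=\rho^2,\qquad y=-1,\qquad z=i\rho .
\end{equation}
This curve gives a line bundle on a $K3$ surface. We will show that the $p$-th power of its reduction lifts to a second value of $r$. The mechanism is the one behind quasi-canonical liftings of elliptic curves \cite{gross}.

The surface $\cE$, its involution $\tau$ and the description in Lemma \ref{fibers}(b) make sense over $R_0$. Let $\cB$ be the quotient by $\tau$ of the blow-up of $\cE$ along its four fixed sections. It is a smooth family of rational elliptic surfaces over $R_0$, with singular fibers $I_2$ over $0$, $I_1$ over $\pm4$ and $I_8$ over $\infty$. The double cover of $\cB$ is branched along a divisor $Z$, the union of four alternate components of the fiber $I_8$.

Set $r=1+t^2$. Over $R_0[[t]]$, consider the base change of $\cB$ by the double cover
$$\PP^1\longrightarrow\PP^1,\qquad m\longmapsto s=m+a+c^2/m .$$
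This cover is \'etale over $\infty$ and branched over $a\pm2c$. Both $a-2c$ and $a+2c+4$ are of the form $t^2\cdot({\rm unit})$. So the base change is smooth over $R_0[[t]]$, except for $t=0$ above the three nodes of the fibers over $0$ and $-4$. There its \'etale local equation is $a_1a_2=a_3^2-t^2$. Blowing up $(a_1,a_3-t)$ in these charts gives a simultaneous resolution (cf. \cite{artin}). We obtain a smooth proper algebraic space
$$\Sigma\longrightarrow\Spec R_0[[t]]$$
whose geometric fibers are elliptic $K3$ surfaces over the $m$-line. Let $Z^0$ and $Z^\infty$ be the copies of $Z$ over $m=0$ and $m=\infty$. The proofs of the next two lemmas are given at the end.

\begin{lemm}\label{lemparity}
A geometric fiber of $\Sigma$ carries a line bundle of odd degree on $Z^\infty$ if and only if the corresponding pair $(a,c)$ satisfies (*).
\end{lemm}

\begin{lemm}\label{lemgeneric}
Let $\Omega$ be an algebraically closed field of characteristic different from $2$ and $3$, and let $r\in\Omega$ be transcendental over the prime field. Then the pair $(a,c)$ given by (\ref{rparam}) does not satisfy (*) over $\Omega$.
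\end{lemm}

The curve (\ref{start}) gives a section of the generic fiber of $\Sigma_{t=0}\to\Spec R_0$ meeting $Z^\infty$. Its closure defines a line bundle $\mathcal L$ on $\Sigma_{t=0}$ of odd degree on $Z^\infty$. Let $L_0$ be its restriction to the closed fiber. Let $\psi_1,\psi_p\in R_0[[t]]$ be the elements attached to $L_0$ and $L_0^{\otimes p}$ by Theorem \ref{theodeligne}. Then $t$ divides $\psi_1$, and $\psi_1$ divides $\psi_p$. Formal extensions of these bundles are algebraic, by the existence theorem for proper algebraic spaces \cite{knutson}. We make three observations.

First, $\psi_p$ is nonzero modulo $p$. Otherwise $L_0^{\otimes p}$, which has odd degree on $Z^\infty$, would extend over $k[[t]]$. This contradicts Lemmas \ref{lemparity} and \ref{lemgeneric}.

Second, let $d$ be the order in $t$ of $\psi_1$ modulo $p$. The bundle $L_0$ extends over $k[t]/(t^d)$. The obstruction to extending a line bundle one step further is additive and lies in a $k$-vector space. So $L_0^{\otimes p}$ extends over $k[t]/(t^{d+1})$, and $\psi_p/\psi_1$ is not a unit.

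Third, $\psi_p/\psi_1$ is not divisible by $t$. To see this, let $t^j$, $j\geq1$, be the exact power of $t$ dividing $\psi_1$. Then $\mathcal L$ extends over $R_0[t]/(t^j)$. The obstruction to extending it over $R_0[t]/(t^{j+1})$ is a nonzero element of $H^2(\Sigma_{t=0},\cO)\cong R_0$. By uniqueness of extensions, the obstruction for its $p$-th power is $p$ times this element, and is again nonzero. So $t^{j+1}$ does not divide $\psi_p$.

By the Weierstrass preparation theorem, $\psi_p/\psi_1$ therefore has a root $t_1\neq0$ in the maximal ideal of a finite extension $R$ of $R_0$. The bundle $L_0^{\otimes p}$ extends to $\Sigma_{t=t_1}$. By Lemma \ref{lemparity}, the pair $(a,c)$ attached to $r=1+t_1^2$ satisfies (*). The number $\lambda=1+(r-r^{-1})^2/4$ is different from $1$ and congruent to $1$, and it is algebraic by Lemma \ref{lemgeneric}.
\cqfd

{\bf Proof of Lemma \ref{lemparity}.} The Picard group of an elliptic $K3$ surface with a section is generated by sections and components of fibers. Every component of a fiber has even intersection with $Z^\infty$. So a line bundle of odd degree on $Z^\infty$ exists if and only if some section meets $Z^\infty$.

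Given such a section, pull back to it the double cover of $\cB$. We get a double cover of the $m$-line, branched at $\infty$ and unramified outside $\{0,\infty\}$. It is thus the cover $m=\rho^2$, and its map to $\cE$ satisfies (*). Conversely, a morphism $\varphi$ as in (*) descends to a section. This section meets $Z^\infty$ because $\varphi(\infty)$ is fixed by $\tau$.
\cqfd

{\bf Proof of Lemma \ref{lemgeneric}.} Choose a valuation of $\Omega$, trivial on the prime field, for which $r^2-3$ lies in the maximal ideal. Let $\Omega_0$ be its residue field. By (\ref{rparam}), $a$ is integral, with residue $a_0$, and $c$ has residue $0$. Let $\cO\subset\Omega(m)$ be the ring of the Gauss extension of this valuation. Its residue field is $\Omega_0(m)$, and $s=m+a+c^2/m$ reduces to $m+a_0$. In particular $s(s^2-16)$ is a unit of $\cO$, so $\cE\to\cB$ pulls back to an \'etale double cover of smooth proper curves over $\cO$.

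If (*) holds, there is an $\Omega(m)$-point of $\cB$ above $s$ whose fiber in $\cE$ is $\Spec\Omega(m)(\sqrt m)$. It extends to an $\cO$-point, with fiber $\Spec\cO[\sqrt m]$. Its reduction is a section of $\cB_{\Omega_0}\to\PP^1$ along which the double cover is given by $\sqrt{s-a_0}$. This cover is ramified at $s=a_0$. But $\cE\to\cB$ is \'etale over $s\neq\infty$, a contradiction.
\cqfd

This completes the proof of Theorem \ref{main}.

\end{document}
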